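# Spontaneous long-range order coexisting with exact quasi-long-range order in 1D quantum quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory with Gaussian fluctuations predicts that a one-dimensional quantum quasicrystal can have long-range order at some wave vectors and only algebraic order at others. We prove this coexistence for a strongly interacting many-body Hamiltonian, with neither approximation. The model describes hard-core bosons in an optical cavity, whose exclusion lengths are multiples of the wavelength and are rearranged by phason flips. We obtain its ground-state structure factor at every wave vector up to a remainder $O(R^{1/2+\epsilon})$, where $R$ is the illuminated length. The Bragg peaks can arise by spontaneous symmetry breaking, even without infinite-range forces. The algebraic peaks have closed-form exponents and can generate a Fourier module of any rank. At unit filling, an arbitrarily weak cavity coupling pins the phonon and leaves every phason gapless.

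*Introduction.*—The diffraction pattern of a quasicrystal (QC) is generated by several incommensurate wave vectors. In a self-assembled QC each of them carries a phase, whose slow fluctuations are the phonons and phasons [1]. In one dimension (1D), gapless fluctuations turn Bragg peaks into power laws even at zero temperature [2]. Mendoza-Coto *et al.* [3] recently proposed that a cavity can pin one phase and leave another free, so that long-range order (LRO) and quasi-long-range order (QLRO) coexist in one pattern. Their argument combines a mean-field state for two wave vectors with a Gaussian hydrodynamic action. It does not show that a many-body ground state behaves in this way. Indeed, at the parameters they display, their Hamiltonian has no thermodynamic limit (see End Matter).

Here we prove the coexistence in a cavity model stabilized by hard cores. Beyond replacing both approximations by theorems, the solution extends the scenario in three ways. The exponents are explicit functions of the densities and lengths, at any coupling in the ordered phase. The number of incommensurate wave vectors is arbitrary. Finally, the LRO is shown to break a symmetry of the Hamiltonian that is independent of the fluctuating phases.

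Several ingredients are known. Removing the excluded length solves uniform hard rods [4] and constrained spin chains [5], and the factorization of positions from labels follows Ogata and Shiba [6]. Algebraic peaks of uniform rods were studied in Ref. [7], and Gamayun and Panfil expressed their structure factor through a Fredholm determinant [8]. Classical 1D random tilings were treated in Ref. [9], and cavity self-ordering of fermions and Tonks–Girardeau bosons in Ref. [10]. The observation used here is that commensurate rod lengths let all these structures be solved together.

*Model and Method.*—We set the cavity wavelength and $\hbar^2/2m$ to one, so that $k_c=2\pi$. Consider $N$ bosons, $N$ odd, numbered in order along a ring of integer length $L$. Atom $j$ carries $r\ge1$ labels $\sigma_j^\alpha\in\{0,1\}$, which set the length it excludes on its right:

$$x_{j+1}-x_j\ge d(\sigma_j)=\ell_0+\sum_{\alpha=1}^r\ell_\alpha\sigma_j^\alpha .\tag{1}$$

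The $\ell$'s are positive integers, and the wavefunction vanishes at contact. The Hamiltonian is

$$H=-\sum_j\partial_{x_j}^2-hM-\frac UN M^2-\sum_{j,\alpha}J_\alpha F_j^\alpha,\qquad M=\sum_j\cos2\pi x_j,\tag{2}$$

with $h,U\ge0$ and $J_\alpha>0$. The second term is an optional static lattice, and the third is the usual single-mode cavity interaction [11].

The operator $F_j^\alpha$ is a phason flip. It gives zero if $\sigma_j^\alpha=\sigma_{j+1}^\alpha$. Otherwise it exchanges these labels and moves atom $j+1$ by $\pm\ell_\alpha$, so that all free gaps $x_{i+1}-x_i-d(\sigma_i)$ are unchanged. For $r=1$ this is the exchange of a long and a short tile.

The numbers $N_\alpha=\sum_j\sigma_j^\alpha$ are conserved, and so is the free length $L'=L-\sum_jd(\sigma_j)$. We take $N\to\infty$ with $N_\alpha/N\to f_\alpha\in(0,1)$ and $N/L'\to\nu>0$. The density $n$ then obeys

$$n^{-1}=\nu^{-1}+\bar d,\qquad \bar d=\ell_0+\sum_\alpha\ell_\alpha f_\alpha .\tag{3}$$

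Let $y_j=x_j-\sum_{0\le i<j}d(\sigma_i)$. Since the removed lengths are integers, $\cos2\pi x_j=\cos 2\pi y_j$. The ground state therefore factorizes exactly (see End Matter):

$$\Psi=\psi(y)\prod_\alpha\chi_\alpha(\sigma^\alpha).\tag{4}$$

Each $\chi_\alpha$ is the ground state of an XX chain. The factor $\psi$ is the ground state of impenetrable point bosons on a ring of length $L'$, with Hamiltonian $H_y=-\sum_j\partial_{y_j}^2-hM-UM^2/N$. The physical density couples all these factors, because $x_j$ depends on all the preceding labels.

*Ground-state phase diagram.*—Let $e(v)$ be the ground-state energy per particle of free fermions of density $\nu$ in the potential $-v\cos2\pi y$. For $U=0$, $|\psi|^2$ is the distribution of this Fermi sea with $v=h$. For $U>0$, define

$$\mathcal E(v)=e(v)+\frac{(v-h)^2}{4U}.\tag{5}$$

**Theorem 1.** *Suppose that $v=0$ does not minimize $\mathcal E$. Then $\mathcal E$ has finitely many minimizers. Every thermodynamic limit of the local statistics of the $y_j$ is a mixture of the corresponding Fermi seas, and $M/N$ concentrates on the values $(v-h)/2U$.*

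The proof is in Sec. I of the Supplemental Material. The hypothesis holds for every $h>0$: since $e$ is even and concave, $\mathcal E(h)\le e(0)<\mathcal E(0)$. For $h=0$ we use the second-order variational bound

$$e(v)\le e(0)-v^2\left[\frac{1}{16\pi^2\nu}\ln\left|\frac{1+\nu}{1-\nu}\right|+o(1)\right],\qquad v\to0,\tag{6}$$

in which the coefficient can be taken arbitrarily large at $\nu=1$. The hypothesis therefore holds when

$$U>\frac{4\pi^2\nu}{\ln|(1+\nu)/(1-\nu)|}.\tag{7}$$

At $\nu=1$ any $U>0$ suffices, which is the umklapp instability of Ref. [10].

For $h=0$, $H$ is invariant under translation by half a wavelength, which reverses $M$. A nonzero $v$ breaks this $\mathbb Z_2$ symmetry spontaneously. From now on we assume $h>0$ or Eq. (7), and call this the ordered phase.

*Low-energy excitations.*—The limiting state is built from ground states of free-fermion Hamiltonians. Each XX chain provides a gapless phason branch of velocity $2J_\alpha\sin(\pi f_\alpha)/n$. The $y$ sector provides the phonon. It is gapless for noninteger $\nu$. For integer $\nu$ its Fermi level lies in a band gap, because all gaps of a cosine potential are open [12].

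For $r=1$ and noninteger $\nu$ there are thus two gapless branches and a locked component at $k_c$, as in Ref. [3]. At $\nu=1$, switching on $U$ gaps exactly one of the $r+1$ fermionic branches.

*Properties of the QC order.*—Illuminate the system with a smooth, compactly supported profile $w(x/R)$, $w\ge0$. Let $W$ be the autocorrelation of $w$, normalized to $W(0)=1$. The scattered intensity per illuminated atom, averaged over the position of the window, is

$$S_R(k)=\lim_{N\to\infty}\sum_j\left\langle W\!\left(\frac{x_j-x_0}{R}\right)e^{ik(x_j-x_0)}\right\rangle .\tag{8}$$

If several phases coexist, the limit is taken along a subsequence. LRO means $S_R\propto R$, and QLRO with exponent $\eta$ means $S_R\propto R^{1-\eta}$.

For $\mathbf m=(m_0,\dots,m_r)\in\mathbb Z^{r+1}$ define

$$q=n\Big(m_0+\sum_\alpha m_\alpha f_\alpha\Big),\qquad
\eta(\mathbf m)=2\sum_{\alpha=1}^r(q\ell_\alpha-m_\alpha)^2+\begin{cases}2q^2/\nu^2,&\nu\notin\mathbb Z,\\0,&\nu\in\mathbb Z.\end{cases}\tag{9}$$

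**Theorem 2.** *In the ordered phase, the following hold as $R\to\infty$.*

*(a) If $k=k_c(p+q)$ with $p\in\mathbb Z$ and $\eta(\mathbf m)<1/2$, then*

$$S_R(k)=c(k)\,R^{1-\eta(\mathbf m)}+O(R^{1/2}),\tag{10}$$

*with $c(k)\ge0$ given by Eq. (S14).*

*(b) We have $c(\pm k_c)>0$. For every $\mathbf m$ as in (a) with $q/\nu\notin\frac12+\mathbb Z$, we have $c(k)>0$ for at least one $p$.*

*(c) At every other real $k$, $S_R(k)=O(R^{1/2+\epsilon})$ for all $\epsilon>0$.*

The proof is in Secs. II–IV. The extra condition in (b) is automatic for noninteger $\nu$.

For noninteger $\nu$, the form $\eta$ is positive definite. LRO then occurs only at multiples of $k_c$, and all the other peaks in (a) are algebraic. For integer $\nu$, the phonon term drops out of $\eta$ and the phason terms remain. This is the exact counterpart of the selective pinning of Ref. [3].

The exponents do not depend on $U$, $h$ or $J_\alpha$. If the phason terms are omitted and $q=m_0n$, Eq. (9) gives the known hard-rod value $2m_0^2(1-n\ell_0)^2$ [7]. For every $r$, suitable lengths and densities make the nonzero peaks generate a module of rank $r+2$ (see End Matter).

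As an example, take $r=1$, $\nu=1$, $\ell_0=2g-1$, $\ell_1=g$ and $f_1=1/\gamma$, where $\gamma$ is the golden ratio. Then $n^{-1}=g\gamma^2$. With $m=m_0-2m_1$, Eq. (9) becomes

$$\frac{k}{k_c}\in\frac{\mathbb Z+m\gamma^{-2}}{g},\qquad \eta=\frac{2m^2}{\gamma^4}\approx0.292\,m^2 .\tag{11}$$

- For $g=1$, $h=0$ and any $U>0$, a spontaneous Bragg peak at $k_c$ coexists with peaks growing as $R^{1-2/\gamma^4}$. The wave vectors generate the golden-mean module $k_c(\mathbb Z+\gamma\mathbb Z)$.
- For $g=3$, $U=0$ and any $h>0$, there are Bragg peaks in $k_c(\pm\frac13+\mathbb Z)$, together with algebraic peaks of the same exponent. The lattice translation symmetry is then broken spontaneously, although only adjacent atoms interact.

*Conclusions.*—LRO and QLRO coexist in an exact many-body ground state of a 1D quantum QC. The LRO can be spontaneous, the rank is arbitrary, and every peak that grows with a power of $R$ larger than $1/2$ is accounted for.

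The result has limits. It concerns Eq. (2), not the laser-painted Hamiltonian of Ref. [3]. The solution uses commensurate lengths and conserved label numbers, and we have not proved stability when these are perturbed. Peaks with $\eta\ge1/2$ are only bounded from above.

## References

[1] J. E. S. Socolar, T. C. Lubensky, and P. J. Steinhardt, Phys. Rev. B **34**, 3345 (1986); A. Mendoza-Coto, M. Bonifacio, and F. Piazza, Phys. Rev. Lett. **134**, 136003 (2025).

[2] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[3] A. Mendoza-Coto, M. Grossklags, J. Stefaniak, T. Donner, and F. Piazza, arXiv:2607.17334.

[4] T. Nagamiya, Proc. Phys. Math. Soc. Japan **22**, 705 (1940); M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[5] F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042; B. Pozsgay, T. Gombor, and A. Hutsalyuk, arXiv:2108.13724.

[6] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

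[7] F. Mazzanti, G. E. Astrakharchik, J. Boronat, and J. Casulleras, Phys. Rev. Lett. **100**, 020401 (2008).

[8] O. Gamayun and M. Panfil, arXiv:2601.15108.

[9] M. Baake and M. Höffe, arXiv:math-ph/9904005.

[10] F. Piazza and P. Strack, arXiv:1309.2714; J. Keeling, M. J. Bhaseen, and B. D. Simons, arXiv:1309.2464; Y. Chen, Z. Yu, and H. Zhai, arXiv:1309.3784; C. Rylands *et al.*, arXiv:2002.12285.

[11] F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, 1978), Sec. XIII.16; W. Kohn, Phys. Rev. **115**, 809 (1959).

[13] N. N. Bogoliubov, Jr., Physica **32**, 933 (1966).

[14] P. Deift, A. Its, and I. Krasovsky, arXiv:1206.1292, Theorem 1.1 and the remark on its error term.

[15] B. Pfirsch and A. V. Sobolev, arXiv:1612.01747; E. Basor, T. Ehrhardt, and J. A. Virtanen, arXiv:2307.00825.

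[16] J. B. Hough, M. Krishnapur, Y. Peres, and B. Virág, Probab. Surv. **3**, 206 (2006).

## End Matter

*Removal of the excluded length.*—Mark an atom as $j=0$. The $y_j$ form an ordered configuration on a ring of length $L'$, with spacings equal to the free gaps. At fixed labels, $\partial_{x_j}=\partial_{y_j}$. A flip leaves all $y_j$ fixed, unless it moves the marked atom, in which case it shifts all of them by a common integer. Marking a different atom also shifts them by a common integer, and permutes the labels cyclically.

The positive ground state $\psi$ of $H_y$ is unique, hence invariant under integer shifts. Likewise, the positive ground state $\chi_\alpha$ of $-J_\alpha\sum_j(\sigma_j^+\sigma_{j+1}^-+\mathrm{h.c.})$ at fixed $N_\alpha$ is cyclically invariant. The product (4) is therefore well defined, and it is an eigenfunction of $H$.

This eigenfunction is positive. The off-diagonal terms of $H$ are nonpositive and connect all configurations with given $N_\alpha$, so it is the unique ground state. In particular, the gaps seen from a marked atom are distributed as in the $y$ gas, independently of the $r$ label chains.

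*Need for a hard core.*—The point marked in Fig. 1 of Ref. [3] has, in the units $k_c=\epsilon_0=1$ of that work, $g_{\rm aa}=3.14\times10^{-4}$, $\hat v_{\rm eff}(k_0)=-\Delta=-3140$, $s=0.1$ and $k_0=\gamma-1$. For $|x|,|x'|<1/2$ its interaction satisfies

$$\cos x\cos x'\,v_{\rm eff}(x-x')\le-\frac{\Delta s}{\sqrt{2\pi}}\,e^{-s^2/8}\cos^2(\tfrac12)\cos k_0<-78 .$$

Put all atoms in the orbital $\sqrt2\cos\pi x$ on $|x|<1/2$. The energy per atom is at most

$$\frac{\pi^2}{2}+\frac{N-1}{2}\left(\frac32g_{\rm aa}-78\right),$$

which tends to $-\infty$. An extended pattern of finite energy per atom can thus be at most metastable at that point. Equation (2), by contrast, is bounded below by a constant times $N$.

*Peaks of arbitrary rank.*—Fix $\nu$ and the $f_\alpha$. For a large integer $\Lambda$, take $\ell_\alpha=\Lambda^\alpha$ and $\ell_0=\Lambda^{r+1}$, so that $n<\Lambda^{-r-1}$. The vector $\mathbf m=(1,0,\dots,0)$ has $\eta=O(\Lambda^{-2})$.

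For each $\alpha$, set $m_{\alpha'}=0$ for $1\le\alpha'<\alpha$ and $m_{\alpha'}=\Lambda^{\alpha'-\alpha}$ for $\alpha'\ge\alpha$. Choose $m_0$ so that $|q-\Lambda^{-\alpha}|\le n$. Then $|q|$ and all $|q\ell_{\alpha'}-m_{\alpha'}|$ are at most $2/\Lambda$, so again $\eta=O(\Lambda^{-2})$.

These $r+1$ vectors form a triangular basis of $\mathbb Z^{r+1}$. By Theorem 2(b), the nonzero peaks generate $k_c(\mathbb Z+n\mathbb Z+\sum_\alpha nf_\alpha\mathbb Z)$. By Eq. (3), this module has rank $r+2$ when $1,\nu^{-1},f_1,\dots,f_r$ are rationally independent.

## Supplemental Material

### I. Thermodynamic limit

We prove Theorem 1 by a version of the approximating-Hamiltonian method [13]. The function $\mathcal E$ tends to $+\infty$ at large $|v|$. It is real analytic for $v\ne0$, because the bands are then isolated. If $0$ is not a minimizer, the minimizers are therefore finite in number.

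*Selection of $v$.* Let $H(v)=-\sum_j\partial_{y_j}^2-vM$. By the Bose–Fermi mapping [4], its ground-state energy is $Ne(v)+o(N)$, uniformly for bounded $v$. For $v=h+2U\mu$,

$$H_y=H(v)+N\frac{(v-h)^2}{4U}-\frac UN(M-N\mu)^2 .\tag{S1}$$

Dropping the last term shows that the ground-state energy of $H_y$ obeys $E_N\le N\min\mathcal E+o(N)$.

Take a smooth partition $\sum_ig_i(M/N)^2=1$, with $g_i$ supported within $N^{-1/2}$ of $\mu_i$ and $\sum_ig_i'^2\le CN$. Write $g_i\psi=\sqrt{w_i}\,\psi_i$ with $\psi_i$ normalized. Splitting the kinetic energy among the pieces produces the error $\sum_ig_i'^2|\nabla(M/N)|^2$. This is $O(1)$, since $|\nabla(M/N)|^2\le4\pi^2/N$. On each piece the last term of Eq. (S1) is also $O(1)$. Hence

$$E_N=\sum_iw_i\left[\langle H(v_i)\rangle_{\psi_i}+N\frac{(v_i-h)^2}{4U}\right]+O(1).\tag{S2}$$

Each bracket is at least $N\mathcal E(v_i)-o(N)$. Comparison with the upper bound shows that the weights concentrate near the minimizers, which proves the statement about $M/N$.

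Group the pieces according to the nearest minimizer $v$. Since $|M|\le N$, each group of nonvanishing weight is a mixed state with $\langle H(v)\rangle=Ne(v)+o(N)$. It is invariant under integer translations. Because $|\psi|^2=\sum_iw_i|\psi_i|^2$, it suffices to treat one group.

*Local convergence.* Map the group to fermions. Let $b_l$ annihilate a particle above the Fermi energy $\varepsilon_F$, or a hole below it. The energy estimate gives

$$\sum_l|\varepsilon_l-\varepsilon_F|\langle b_l^\dagger b_l\rangle=o(N).$$

At most $(C\delta+o(1))N$ levels lie within $\delta$ of $\varepsilon_F$. Thus $\sum_l\langle b_l^\dagger b_l\rangle=o(N)$.

The $L'$ translates of an orbital supported in one cell are orthogonal. By translation invariance, the particle and hole parts of that orbital therefore have occupation $o(N)/L'\to0$. Now normal order any product of local field operators in the $b_l$. By the Cauchy–Schwarz inequality only the full contractions survive, and these are the correlations of the Fermi sea.

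The kinetic energy in a fixed interval is bounded uniformly in $N$. It has compact resolvent on the Fock space of the interval, and controls the cube of the particle number. The local density matrices therefore converge in trace norm, with uniformly integrable particle number. This proves Theorem 1. It also justifies the limit in Eq. (8), which involves only $O(R)$ neighbors of the marked atom. ∎

### II. Counting statistics in a periodic potential

We use the following case of the Fisher–Hartwig theorem [14]. For $0<f<1$ and real $|\beta|<1/2$,

$$\begin{aligned}D_t(\beta,f)&\equiv\det\left[\delta_{ij}+(e^{2\pi i\beta}-1)\frac{\sin\pi f(i-j)}{\pi(i-j)}\right]_{i,j=1}^t\\&=E(\beta,f)\,e^{2\pi i\beta ft}\,t^{-2\beta^2}\left[1+O(t^{2|\beta|-1})\right].\end{aligned}\tag{S3}$$

Here $E(\beta,f)=(2\sin\pi f)^{-2\beta^2}[\mathcal G(1+\beta)\mathcal G(1-\beta)]^2>0$, and $\mathcal G$ is the Barnes function. Since $2|\beta|-2\beta^2\le1/2$, the absolute error is $O(t^{-1/2})$.

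Let $P$ be the Fermi projector at $v\neq0$, and let $\mathcal N(a,b)$ count the $y_j$ in $(a,b)$. With $\theta=2\pi\beta$ and $z=e^{i\theta}-1$,

$$C(a,b)\equiv\langle e^{i\theta\mathcal N(a,b)}\rangle=\det(1+zP1_{(a,b)}P).$$

Related asymptotics were obtained in Ref. [15]. We need in addition the dependence on the endpoints and a rate of convergence.

**Lemma.** *For noninteger $\nu$, let $|\beta|<1/2$, $\eta_0=2\beta^2$ and $E_0=E(\beta,\nu-\lfloor\nu\rfloor)$. For integer $\nu$, let $|\beta|\le1/2$, $\eta_0=0$ and $E_0=1$. There is a bounded function $A$ of period one such that, for $s=b-a\ge1$,*

$$C(a,b)=E_0\,e^{i\theta\nu s}s^{-\eta_0}A(a)\overline{A(b)}+O(s^{-1/2}).\tag{S4}$$

*If $|\beta|<1/2$, then $A$ has no zeros.*

*Reduction to a Toeplitz determinant.* The case $z=0$ is trivial, so let $z\ne0$. Every band has an orthonormal basis of exponentially localized Wannier functions $e_j$, $j\in\mathbb Z$ [12]. We work in the span of the lowest $\lceil\nu\rceil$ bands and suppress the band index. On filled bands $P=1$. On a partially filled band, $P$ is a real symmetric Toeplitz matrix, whose symbol is the indicator of an arc of length $2\pi(\nu-\lfloor\nu\rfloor)$.

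Let $\Theta$ project on $j\ge0$ and $\Theta_t$ on $0\le j<t$, and let $\tau$ be the unit translation. Let $X_a$ be the compression of $1_{(a,\infty)}$ to these bands, and put $K_a=X_a-\Theta$. Localization gives $|(K_a)_{ij}|\le Ce^{-c(|i|+|j|)}$ for $a\in[0,1]$.

For $a,b\in[0,1)$, the compression of $1_{(a,b+t)}$ is $\Theta_t+K_a-\tau^tK_b\tau^{-t}$. Therefore

$$C(a,b+t)=\det(1+zP\Theta_tP)\,\det\!\left[1+zG_t(K_a-\tau^tK_b\tau^{-t})\right],\tag{S5}$$

where $G_t=P(1+zP\Theta_tP)^{-1}P$. The first factor equals $e^{i\theta\lfloor\nu\rfloor t}D_t(\beta,\nu-\lfloor\nu\rfloor)$, with $D_t=1$ for integer $\nu$.

Define $G_+$ and $G_-$ like $G_t$, with $\Theta$ and $1-\Theta$ in place of $\Theta_t$. All three are symmetric matrices. Their norms are at most $1/\cos\pi\beta$, because $|1+z\lambda|\ge\cos\pi\beta$ for $\lambda\in[0,1]$. On filled bands they are diagonal and unitary for every $\beta$, and the estimates below hold trivially with $|\beta|$ replaced by $0$.

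*Tail estimate.* With $\Pi=\Theta-\Theta_t$, we claim that

$$\|\Pi G_+e_j\|\le C(1+|j|)\,t^{|\beta|-1/2}.\tag{S6}$$

For $t\le2|j|$ this follows from the norm bound. In general, $u=G_+e_j$ solves $u+zP\Theta u=Pe_j$. Pass to generating functions on $|\zeta|=1$, and write $u_+=\Theta u$ and $u_-=u-u_+$. The equation becomes

$$\varphi u_++u_-=(\varphi-1)\zeta^j/z,$$

where $\varphi=e^{i\theta}$ on the occupied arc and $\varphi=1$ elsewhere. With the endpoints $\zeta_1,\zeta_2$ of the arc suitably ordered, $\varphi=\varphi_+\varphi_-$, where

$$\varphi_+\propto\Big(1-\frac{\zeta}{\zeta_1}\Big)^{\beta}\Big(1-\frac{\zeta}{\zeta_2}\Big)^{-\beta},\qquad\varphi_-=\Big(1-\frac{\zeta_1}{\zeta}\Big)^{-\beta}\Big(1-\frac{\zeta_2}{\zeta}\Big)^{\beta}.$$

Both factors and their inverses are square integrable. Dividing by $\varphi_-$ and keeping the nonnegative powers of $\zeta$ gives

$$zu_+=\zeta^j-\frac{\pi_j}{\varphi_+},\qquad \pi_j=(1-\Theta)[\varphi_+\zeta^j]+\Theta[\zeta^j/\varphi_-].$$

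The Laurent polynomial $\pi_j$ has bounded coefficients and degrees in $[-|j|,|j|]$. By Darboux's theorem, the $i$th Taylor coefficient of $1/\varphi_+$ is $O(i^{|\beta|-1})$. Thus $|u_i|\le C(1+|j|)i^{|\beta|-1}$ for $i>2|j|$. Summing the squares proves Eq. (S6).

*Decoupling of the endpoints.* The resolvent identity gives

$$G_t-G_+=zG_t\Pi G_+=zG_+\Pi G_++z^2G_+\Pi G_t\Pi G_+ .$$

Combining it with Eq. (S6),

$$\begin{aligned}|(G_t-G_+)_{ij}|&\le C(1+|i|)(1+|j|)\,t^{2|\beta|-1},\\ |(G_t)_{t+i,j}|&\le C(1+|i|)(1+|j|)\,t^{|\beta|-1/2}.\end{aligned}\tag{S7}$$

For the second line, use Eq. (S6) at $t$ and at $\lceil t/2\rceil$ if $i\ge-t/2$, and the norm bound otherwise. By the reflection $j\to t-1-j$, the first line also holds for $\tau^{-t}G_t\tau^t-G_-$.

Write $K_a=\Omega\tilde K_a\Omega$, with $\Omega=\mathrm{diag}(e^{-c|j|/2})$ and $\tilde K_a$ bounded. Using $\det(1+XY)=\det(1+YX)$, the second factor of Eq. (S5) becomes

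$$\det\left[1+z\begin{pmatrix}\Omega G_t\Omega&\Omega G_t\tau^t\Omega\\ \Omega\tau^{-t}G_t\Omega&\Omega\tau^{-t}G_t\tau^t\Omega\end{pmatrix}\begin{pmatrix}\tilde K_a&0\\0&-\tilde K_b\end{pmatrix}\right].$$

By Eq. (S7), the diagonal blocks converge in trace norm at the rate $t^{2|\beta|-1}$. The off-diagonal blocks have trace norm $O(t^{|\beta|-1/2})$. The determinant is analytic and even in a common factor multiplying the off-diagonal blocks, so they enter only at second order. It therefore equals

$$\det(1+zG_+K_a)\det(1-zG_-K_b)+O(t^{2|\beta|-1}).\tag{S8}$$

*Endpoint amplitudes.* On the range of $P$ we have $1+zP(1-\Theta)P=e^{i\theta}(1+\bar zP\Theta P)$. Hence $-zG_-=\bar zG_+^\dagger$, and the second determinant in Eq. (S8) is the complex conjugate of $\det(1+zG_+K_b)$. Set

$$A(a)=e^{i\theta\nu a}\det(1+zG_+K_a),\qquad 0\le a<1,\tag{S9}$$

and extend it periodically. Equations (S3), (S5) and (S8) give Eq. (S4).

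Finally, the determinant in Eq. (S9) is that of $(1+zP\Theta P)^{-1}(1+zPX_aP)$. Both factors are invertible for $|\beta|<1/2$, so it does not vanish. ∎

The value $\beta=1/2$ is controlled by monotonicity. The moduli $|D_t|$ and $|C|$ are products of factors $|1+z\lambda|$ with $\lambda\in[0,1]$, so they decrease with $|\beta|$. At $\beta=1/2$ it follows that $D_t=O(t^{-1/2+\epsilon})$ and, for noninteger $\nu$, $C=O(s^{-1/2+\epsilon})$.

### III. Structure factor

Since $S_R$ is linear in the state, Theorem 1 lets us fix one $v\ne0$. In a mixture, the amplitude $c(k)$ is averaged over the phases.

Let $[\![x]\!]\in(-\frac12,\frac12]$ denote $x$ reduced modulo one. With $\kappa=k/2\pi$, put

$$\beta_\alpha=[\![\kappa\ell_\alpha]\!],\qquad\beta_0=\Big[\!\!\Big[\kappa\ell_0+\sum_\alpha f_\alpha\beta_\alpha\Big]\!\!\Big].\tag{S10}$$

Let $\theta=2\pi\beta_0$, and take $\eta_0$, $E_0$ and $A$ from the Lemma at $\beta=\beta_0$. Define $\eta_\sigma=2\sum_{\alpha\ge1}\beta_\alpha^2$ and $\eta=\eta_\sigma+\eta_0$. The terms $\pm j$ in Eq. (8) are complex conjugates, so we consider $j\ge1$.

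*The window.* Write $s_j=y_j-y_0$. Counts in a Fermi sea are sums of independent Bernoulli variables [16]. Their variance is thus at most their mean, and counts in one cell have bounded moments. The Cauchy–Schwarz inequality then gives

$$\Big\langle\sum_{j:\,t\le s_j<t+1}\big(1+|j-\nu s_j|+\sqrt j\big)\Big\rangle\le C\sqrt{1+t}.\tag{S11}$$

By Eq. (3),

$$x_j-x_0-\frac{\nu s_j}{n}=\sum_{i=0}^{j-1}\big[d(\sigma_i)-\bar d\,\big]+\bar d\,(j-\nu s_j).$$

The sum over labels has mean modulus $O(\sqrt j)$, by the same variance bound. We may therefore replace the window in Eq. (8) by $W(\nu s_j/nR)$. Only $s_j\le CR$ contributes, so the total error is at most $CR^{-1}\sum_{t\le CR}\sqrt{1+t}=O(R^{1/2})$.

*The labels.* The window no longer depends on the labels. After a Jordan–Wigner transformation, their average gives

$$e^{ik\ell_0j}\prod_\alpha D_j(\beta_\alpha,f_\alpha)=E_\sigma\,e^{i\theta j}j^{-\eta_\sigma}+O(j^{-1/2}),$$

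where $E_\sigma=\prod_\alpha E(\beta_\alpha,f_\alpha)$. If some $\beta_\alpha=1/2$, the product is instead $O(j^{-1/2+\epsilon})$.

For $s\ge1$, $j\ge1$ and $\xi\ge0$ we have $|j^{-\xi}-(\nu s)^{-\xi}|\le C|j-\nu s|/s$. This follows from the mean value theorem if $j\ge\nu s/2$, and is immediate otherwise. Together with Eq. (S11), it has three consequences:

- If some $\beta_\alpha=1/2$, then $S_R=O(R^{1/2+\epsilon})$, and we are done.
- Otherwise, the remainders $O(j^{-1/2})$ sum to $O(R^{1/2})$.
- Replacing $j^{-\eta_\sigma}$ by $(\nu s_j)^{-\eta_\sigma}$ also costs $O(R^{1/2})$.

Let $g_R(s)$ be $(\nu s)^{-\eta_\sigma}W(\nu s/nR)$ multiplied by a smooth cutoff that vanishes for $s<1$ and equals one for $s>2$. The cutoff costs $O(1)$. Since $j=1+\mathcal N(y_0,y_j)$, we obtain

$$S_R=\frac{2E_\sigma}{\nu}\,\mathrm{Re}\int_0^\infty\!ds\,g_R(s)e^{iks}\int_0^1\!da\,Q(a,a+s)+O(R^{1/2}).\tag{S12}$$

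Here $Q(a,b)=\langle\hat\rho(a)\hat\rho(b)e^{i\theta(1+\mathcal N(a,b))}\rangle$, and $\hat\rho$ is the density of the $y_j$.

*The positions.* Suppose first that $\theta=0$. Then $Q=\rho(a)\rho(b)-|P(a,b)|^2$, where $\rho=\langle\hat\rho\rangle=\sum_p\rho_pe^{2\pi ipa}$. The second term contributes $O(1)$, because $\int|P(a,b)|^2db=\rho(a)$. The first gives $\sum_p|\rho_p|^2e^{-2\pi ips}$ after integration over $a$.

Now let $\theta\ne0$. Moving an endpoint across a particle changes $e^{i\theta\mathcal N}$ by a factor $e^{\pm i\theta}$. Hence, as for uniform rods [8],

$$Q=\frac{\partial_a\partial_bC}{4\sin^2\pi\beta_0}.$$

Let $\bar C(s)=\int_0^1C(a,a+s)\,da$. By periodicity, $\int_0^1Q\,da=-\bar C''/(4\sin^2\pi\beta_0)$. Integrate by parts twice in Eq. (S12). Terms with derivatives of $g_R$ are $O(1)$, since $|\bar C|\le1$ and $\int(|g_R'|+|g_R''|)=O(1)$. Thus $-\bar C''$ may be replaced by $k^2\bar C$.

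If $\beta_0=1/2$ and $\nu$ is not an integer, the bound at the end of Sec. II gives $S_R=O(R^{1/2+\epsilon})$. In all other cases the Lemma applies, and its remainder contributes $O(R^{1/2})$. Writing $A(a)=\sum_pA_pe^{2\pi ipa}$, we find for both $\theta=0$ and $\theta\neq0$

$$S_R=\frac{2E_\sigma}{\nu}\sum_pB_p\,\mathrm{Re}\int_0^\infty g_R(s)\,s^{-\eta_0}e^{2\pi i(\kappa+\nu\beta_0-p)s}ds+O(R^{1/2}),\tag{S13}$$

where

$$B_p=|\rho_p|^2\quad(\beta_0=0),\qquad B_p=\frac{k^2E_0|A_p|^2}{4\sin^2\pi\beta_0}\quad(\beta_0\ne0).$$

The $B_p$ are summable. One integration by parts shows that all the oscillating terms together contribute $O(1)$. A nonoscillating term exists only if $p_*=\kappa+\nu\beta_0$ is an integer. It is $O(R^{1/2})$ for $\eta\ge1/2$. For $\eta<1/2$ it equals $c(k)R^{1-\eta}+O(1)$, with

$$c(k)=\frac{E_\sigma B_{p_*}}{\nu^{1+\eta_\sigma}}\left(\frac n\nu\right)^{1-\eta}\int_{-\infty}^{\infty}|u|^{-\eta}W(u)\,du .\tag{S14}$$

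### IV. Position and weight of the peaks

It remains to express the condition $\kappa+\nu\beta_0\in\mathbb Z$ in terms of Eq. (9).

Suppose it holds, and write $\kappa=p+q$ with $p\in\mathbb Z$ and $q=-\nu\beta_0$. By Eq. (S10) there are integers $m_0,\dots,m_r$ such that

$$\beta_\alpha=q\ell_\alpha-m_\alpha,\qquad-\frac q\nu=q\ell_0+\sum_\alpha f_\alpha(q\ell_\alpha-m_\alpha)-m_0 .\tag{S15}$$

By Eq. (3), the second relation is $q=n(m_0+\sum_\alpha m_\alpha f_\alpha)$. Hence $\eta=\eta(\mathbf m)$.

Conversely, let $\kappa=p+q$ with $\eta(\mathbf m)<1/2$. Then $|q\ell_\alpha-m_\alpha|<1/2$, so these numbers are the $\beta_\alpha$. Equation (S15) gives $\beta_0\equiv-q/\nu$ modulo one. For noninteger $\nu$ we also have $|q/\nu|<1/2$, so $\beta_0=-q/\nu$. For integer $\nu$ the congruence suffices. In both cases $\kappa+\nu\beta_0\in\mathbb Z$ and $\eta=\eta(\mathbf m)$. Together with Sec. III, this proves parts (a) and (c) of Theorem 2.

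For part (b), first take $k=\pm k_c$. All the $\beta$'s vanish, and

$$c(\pm k_c)=n\,|\rho_1/\nu|^2\int W,\qquad \rho_1/\nu=-e'(v).$$

The function $e$ is even and concave, and $e(v)<e(0)$ for $v\ne0$ by Eq. (6). Hence $e'(v)\ne0$, and $c(\pm k_c)>0$.

For general $\mathbf m$, changing $p$ leaves all the $\beta$'s fixed, while $p_*$ runs over $\mathbb Z$. If $\beta_0=0$, then $\kappa$ is an integer and the previous case applies. Otherwise $k\neq0$, and the hypothesis on $q/\nu$ gives $|\beta_0|<1/2$. By the Lemma $A$ has no zeros, so some $A_{p_*}$ is nonzero. The corresponding $c(k)$ is positive. ∎
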